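\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}

\begin{document}

\title[Game trees with additive scores]{Random game trees with additive scores: the branching factor of alpha-beta pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{game tree, alpha-beta pruning, leaves, branching factor, dependent scores, asymptotic}
\subjclass[2020]{68W40, 68T20, 60C05, 05C05, 91A46}

\begin{abstract}
We determine the average cost of alpha-beta pruning in the dependent model proposed by Fuller, Gaschnig and Gillogly in 1973. In this model the $b$ moves from each position are labeled $1,\dots,b$ in random order, and the score of a leaf is the sum of the labels on its path. We prove that the expected number of leaves examined in a tree of depth $n\to\infty$ is asymptotic to $C_bR_b^n$, where $R_b>\sqrt b$ for every $b\ge2$, $R_2=3/2$, and $R_b^2=b+3+o(1)$ as $b\to\infty$. So, with no move ordering at all, the branching factor is within $O(b^{-1/2})$ of its best possible value $\sqrt b$. We also find the leading term of the cost as $b\to\infty$ for every fixed depth. For independent edge labels, we show that the growth rate is at most $8\sqrt b$ for every log-concave distribution, and that it is $b^{2^{-\theta}+o(1)}$ for symmetric labels with tail $\exp(-t^\theta)$, $0<\theta<1$.
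\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Background}
Alpha-beta pruning is the standard method for evaluating a game tree, and its average cost is one of the oldest topics in the analysis of search algorithms. See Knuth and Moore \cite{KM} for the early history.

Consider the complete $b$-ary plane tree of depth $n$, $b\ge 2$, with a real {\em score} at each leaf. The player Max moves at even depths, and the player Min at odd depths. The {\em value} of a leaf is its score, and the value of a Max (Min) vertex is the largest (smallest) value of its children. The alpha-beta procedure is called at a vertex with two parameters $\alpha<\beta$. At a leaf, it {\em examines} the leaf and returns the score. At a Max vertex, it calls itself at the children from left to right, each time replacing $\alpha$ by the larger of $\alpha$ and the number returned. It stops when $\alpha\ge\beta$ or no children remain, and returns $\alpha$. At a Min vertex it lowers $\beta$ in the same way. Let $X_n$ be the number of leaves examined when the procedure is called at the root with $(\alpha,\beta)=(-\infty,\infty)$. For random scores, $\lim_n \E[X_n]^{1/n}$ is called the {\em branching factor}. It always lies between $\sqrt b$ and $b$.

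When the scores are independent, with a common continuous distribution, the problem is solved. After the work of Fuller, Gaschnig and Gillogly \cite{FGG}, Knuth and Moore \cite{KM}, and Baudet \cite{Bau}, Pearl \cite{Pea} proved that the branching factor is $\zeta/(1-\zeta)\sim b/\log b$, where $\zeta$ is the positive root of $\zeta^b+\zeta=1$. Tarsi \cite{Tar} showed that no algorithm has a smaller one.

In real games, however, positions reached by similar sequences of moves have similar scores. To model this, let every edge carry a {\em gain} for the player who moves along it. A leaf whose path has gains $\xi_1,\dots,\xi_n$ gets the score $\xi_1-\xi_2+\xi_3-\cdots$. We consider two versions.

In the {\em permutation model}, the gains on the $b$ edges below each vertex form a uniformly random permutation of $1,\dots,b$, independently for different vertices. Replacing $\xi$ by $b+1-\xi$ at the moves of Min, we see that up to an additive constant the score is just the sum of the labels on the path. This is the model of Fuller, Gaschnig and Gillogly \cite{FGG}, who studied it by simulation. Knuth and Moore \cite{KM} regarded it as realistic but very hard to analyze. They solved instead a ``totally dependent'' model, in which no later moves can make up for a worse earlier one. Newborn \cite{New} analyzed the permutation model at small depths. He obtained the order $b\log b$ at depth $2$ and the order $b^2$ at depth $3$, and at depth $4$ he placed the cost between the orders $b^2$ and $b^2\log^2b$. (A related paper, which we have not been able to consult, is Darwish \cite{Dar}.)

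In the {\em independent model}, the gains are independent and identically distributed. For symmetric distributions this is the {\em incremental model} of Nau \cite{Nau} and of Devroye and Kamoun \cite{DK}. Devroye and Kamoun proved a law of large numbers for the value of the root, and Angel, Ray and Spinka \cite{ARS} recently proved tightness and convergence results for gains $\pm1$. These theorems concern the value of the game rather than the cost of finding it.

Closest in method to our work is the paper of Boige, Boumaza and Scherrer \cite{BBS}. They introduced a different dependent model, with finitely many possible values, in which the branching factor is the spectral radius of a finite matrix. They also note that a general analysis of the incremental model is still missing. As far as we know, even the exponent of $b$ in the branching factor has not been determined in either of the two models above.

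\subsection{Our Main Results}
In Section \ref{sec2} we follow the path from the root to a random leaf, and express $\E[X_n]$ through linear recurrences along that path.

Section \ref{sec3} solves the permutation model. In Theorem \ref{fixed} we prove that for fixed $k\ge1$ and $b\to\infty$,
\[
\E[X_{2k}]\sim 2k\,b^k\log b,\qquad \E[X_{2k+1}]\sim(k+1)\,b^{k+1}.
\]
In particular, the cost at depth $4$ is asymptotic to $4b^2\log b$, which closes the gap between Newborn's bounds. We then fix $b$ and let the depth grow. Theorem \ref{main} shows that $\E[X_n]\sim C_bR_b^n$, where $R_b$ is the spectral radius of an explicit infinite matrix, and Theorem \ref{three} shows that
\[
R_b>\sqrt b\quad\text{for all } b\ge2,\qquad R_b^2=b+3+O(b^{-1/4}\log b).
\]
So two more levels multiply the cost by about $b+3$. The corresponding factor is $b$ for perfectly ordered moves, and about $b^2/\log^2b$ for independent scores. For binary trees we find $R_2=3/2$.

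In Section \ref{sec4} we turn to the independent model. Here we do not prove that $\E[X_n]^{1/n}$ converges, but our bounds hold for all its limit points. By Theorem \ref{logconc}, they lie in $[\sqrt b,8\sqrt b]$ whenever the gains have a log-concave density, for instance a uniform, normal or exponential one. Theorem \ref{heavy} shows that the exponent $1/2$ fails for heavier tails. If the gains are symmetric with $\P(|\xi|>t)=\exp(-t^\theta)$, $0<\theta<1$, then the exponent is $2^{-\theta}$. Thus every exponent between the best-case value $1/2$ and Pearl's value $1$ occurs.

\section{Counting examined leaves via linear recurrences}\label{sec2}

\subsection{The path to a random leaf}
Let $v_0,v_1,\dots,v_r=v$ be the path from the root to a vertex $v$. Call the siblings to the left of a vertex its {\em elder} siblings. Let $A(v)$ be the largest value of an elder sibling of some $v_i$ with $i$ odd, and let $B(v)$ be the smallest value of an elder sibling of some $v_i$ with $i$ even. Here $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. The following criterion is known \cite{FGG,Bau}. We recall its proof because the treatment of ties matters for us.

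\begin{proposition}\label{crit}
The procedure is called at $v$ if and only if $A(v)<B(v)$, and then its parameters are $(A(v),B(v))$.
\end{proposition}

\begin{proof}
A call with parameters $(\alpha,\beta)$ returns the value of the vertex if that value is in $(\alpha,\beta)$. It returns a number $\le\alpha$ if the value is $\le\alpha$, and a number $\ge\beta$ if the value is $\ge\beta$; see \cite{KM}. Suppose that a Max vertex $v$ is called with $(A(v),B(v))$. Until the procedure stops, its current $\alpha$ is then the maximum of $A(v)$ and the values of the children already processed. It stops as soon as this maximum is $\ge B(v)$. This is the claim for the children of $v$, and Min vertices are symmetric. Finally, if $A(v)\ge B(v)$, then the same holds for all descendants of $v$. The claim follows by induction on the depth.
\end{proof}

From now on $v_n$ is a uniformly random leaf, independent of the gains, and $A=A(v_n)$, $B=B(v_n)$. Then
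\begin{equation}\label{basic}
\E[X_n]=b^n\,\P(A<B).
\end{equation}
We have $A=-\infty$ exactly when $v_i$ is a leftmost child for every odd $i$. This event contributes $b^{\lfloor n/2\rfloor}$ to \eqref{basic}. To handle the rest we compare $A$ and $B$ with a fixed threshold, as is done for other models in \cite{Bau,Pea,BBS}.

\subsection{The permutation model}
Call $b-\xi\in\{0,\dots,b-1\}$ the {\em loss} of an edge with gain $\xi$. Every non-leaf vertex has a move of loss $0$. So, by induction from the leaves, the value of a vertex is the alternating sum of the gains on its path plus a constant that depends only on its depth. Let $d_i$ be the loss of the edge $v_{i-1}v_i$, and shift all scores so that the root has value $0$. Then $v_i$ has value
\[
S_i=-d_1+d_2-\cdots+(-1)^id_i .
\]
Let $m_i$ be the least loss among the elder siblings of $v_i$. The pairs $(d_i,m_i)$ are independent, each $d_i$ is uniform, and
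\[
A=\max_{i\text{ odd}}(S_{i-1}-m_i),\qquad B=\min_{i\text{ even}}(S_{i-1}+m_i).
\]

\noindent{\bf Notation.\/} For $x\in\Z$, put $\mu(x)=\min(\max(x,1),b)$. We have $m_i\ge x$ exactly when $v_i$ precedes all its siblings of loss less than $x$. Therefore
\begin{equation}\label{K}
K(x,d):=\P(m_i\ge x\mid d_i=d)=
\begin{cases}1/(x+1),&1\le x\le d,\\ 1/\mu(x),&\text{otherwise.}\end{cases}
\end{equation}
In particular, $1/\mu(x+1)\le K(x,d)\le1/\mu(x)$. For $w\in\{1,2\}$, define a matrix $K_w$, indexed by $\Z\times\Z$, by
\[
K_w(x,y)=K(x,x+y-w)\quad\text{if } w\le x+y\le w+b-1,
\]
and $K_w(x,y)=0$ otherwise. We will need the row sums and the column sums
\[
F_r(x)=\sum_yK_1^r(x,y),\qquad G_r(y)=\sum_xK_2^r(x,y).
\]

\begin{proposition}\label{exact}
In the permutation model, for all $n\ge1$,
\begin{equation}\label{formula}
\E[X_n]=b^{\lfloor n/2\rfloor}+\sum_{0\le j\le(n-1)/2}\ \sum_{x=0}^{b-1}G_{2j}(x+1)\,M_{n-1-2j}(x),
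\end{equation}
where
\begin{equation}\label{M}
M_r(x)=\frac1{(x+1)(x+2)}\sum_{y=2}^{b-x}F_r(y)+\frac1{x(x+1)}\sum_{y=1-x}^{0}F_r(y),
\end{equation}
the second term being absent for $x=0$.
\end{proposition}

\begin{proof}
Split the event $\{-\infty<A<B\}$ according to the integer $\tau=A$ and the first odd index $i=2j+1$ with $S_{i-1}-m_i=\tau$. Put $x=S_{i-1}-\tau$, and for $1\le\ell\le n+1$ put
\[
y_\ell=\begin{cases}
S_{\ell-1}-\tau+1,&\ell\text{ odd},\ \ell\le i,\\
S_{\ell-1}-\tau,&\ell\text{ odd},\ \ell>i,\\
\tau+1-S_{\ell-1},&\ell\text{ even}.
\end{cases}
\]
The part of the event that corresponds to $(\tau,i)$ says that $m_i=x$, and that $m_\ell\ge y_\ell$ for all $\ell\le n$, $\ell\ne i$. Given the losses $d_1,\dots,d_n$, its probability is
\[
\bigl(K(x,d_i)-K(x+1,d_i)\bigr)\prod_{\ell\le n,\ \ell\ne i}K(y_\ell,d_\ell).
\]
By \eqref{basic}, we have to sum this over $i$, $\tau$ and $d_1,\dots,d_n$.

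For $\ell<i$ we have $y_\ell+y_{\ell+1}=2+d_\ell$, and also $y_1=1-\tau$, $y_i=x+1$. So for fixed $x$, the sum of the factors with $\ell<i$ over $\tau,d_1,\dots,d_{i-1}$ is $G_{2j}(x+1)$. For $\ell>i$ we have $y_\ell+y_{\ell+1}=1+d_\ell$, and also $y_{i+1}=1+d_i-x$. So the sum of the factors with $\ell>i$ over $d_{i+1},\dots,d_n$ is $F_{n-i}(1+d_i-x)$.

Finally, $K(x,d)-K(x+1,d)$ vanishes unless $0\le x\le b-1$ and $d\neq x$. It then equals $1/((x+1)(x+2))$ for $d>x$, and $1/(x(x+1))$ for $d<x$. Summing over $d_i$ gives \eqref{M}.
\end{proof}

\begin{example}
We have $F_1(y)=b$ for $y\le0$, and $F_1(y)=(b+1)/(y+1)$ for $1\le y\le b$. With $H_b=\sum_{j\le b}1/j$, formula \eqref{formula} gives
\[
\E[X_2]=bH_b+(b+1)\sum_{y=2}^b\frac{b-y+1}{(y+1)(b-y+2)}.
\]
For $b=2$ it gives $\E[X_n]=2,\ 7/2,\ 25/4$ for $n=1,2,3$.
\end{example}

\subsection{The independent model}
Let the gains be independent copies of a random variable $\xi$ that has a density. Let $W_k$ be the value of the root in the tree of depth $k$. Then $W_0=0$, and $W_k$ is the maximum of $b$ independent copies of $Y_k=\xi-W_{k-1}$, where $\xi$ and $W_{k-1}$ are independent. For $k\ge1$, put
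\[
p_k(t)=\P(Y_k>t),\qquad \varphi_k(t)=\sum_{j=0}^{b-1}(1-p_k(t))^j.
\]
Clearly $\varphi_k\ge1$. Since $1-(1-p)^b\ge1-e^{-bp}\ge\frac12\min(bp,1)$, we also have
\begin{equation}\label{phi}
\tfrac12\min(b,1/p_k(t))\le\varphi_k(t)\le\min(b,1/p_k(t)).
\end{equation}

\begin{proposition}\label{iid}
{\rm(a)} Let $t_1$ be any real number, and let $t_{i+1}=\xi_i-t_i$, where $\xi_1,\xi_2,\dots$ are independent copies of $\xi$. Then
\[
\E[X_n]\ge\E\Bigl[\,\prod_{i=1}^n\varphi_{n-i+1}(t_i)\Bigr].
\]
{\rm(b)} Suppose that $\varphi_k(t)\varphi_{k-1}(z-t)\le h(z)^2$ for all $k\ge2$ and all real $t,z$, where $h$ takes values in $(0,\infty]$. Then
\[
\E[X_n]\le b^{\lfloor n/2\rfloor}+nb^2\bigl(\E[h(\xi)]\bigr)^{n-1}.
\]
\end{proposition}

\begin{proof}
Let $\xi_i$ be the gain of $v_{i-1}v_i$, and now let $S_i=\xi_1-\xi_2+\cdots\pm\xi_i$. Then
\[
A=\max_{i\text{ odd}}(S_{i-1}+Z_i),\qquad B=\min_{i\text{ even}}(S_{i-1}-Z_i).
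\]
Here $Z_i$ is a maximum of independent copies of $Y_{n-i+1}$, one for each elder sibling of $v_i$. The number of these siblings is uniform on $\{0,\dots,b-1\}$, so
\[
\P(Z_i\le t)=\P(Z_i<t)=\varphi_{n-i+1}(t)/b.
\]
The $Z_i$ are independent of each other and of the $\xi_i$, since they involve disjoint sets of edges.

Given a real $\tau$, put $t_i=\tau-S_{i-1}$ for odd $i$, and $t_i=S_{i-1}-\tau$ for even $i$. Then $t_1=\tau$, $t_i+t_{i+1}=\xi_i$, and
\[
b^n\,\P(A\le\tau<B\mid\xi_1,\dots,\xi_n)=\prod_{i=1}^n\varphi_{n-i+1}(t_i).
\]
This proves (a).

For (b), write each factor as the square of its square root, and group the square roots of neighboring factors. Two square roots are left over, each at most $\sqrt b$. So the product is at most $b\prod_{i<n}h(\xi_i)$, {\em whatever $\tau$ is}. Fix an odd $i$, condition on the gains $\xi_\ell$ and on $Z_i>-\infty$, and take $\tau=S_{i-1}+Z_i$. The conditional probability that $A=\tau<B$ is
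\[
\prod_{\ell\ne i}\frac{\varphi_{n-\ell+1}(t_\ell)}b\le b^{2-n}\prod_{\ell<n}h(\xi_\ell),
\]
because $\varphi_{n-i+1}(t_i)\ge1$. It remains to take expectations, sum over $i$, and use \eqref{basic}.
\end{proof}

\section{Asymptotics for the permutation model}\label{sec3}

We first estimate $F_r$ and $G_r$ for bounded $r$, which gives the cost at every fixed depth in Theorem \ref{fixed}. Next we locate the spectral radius of $K_1$ in Theorem \ref{three}. Then, in Theorem \ref{main}, we show that this spectral radius is the branching factor.

\subsection{Counting examined leaves at a fixed depth}
In this subsection $b\to\infty$. The implied constants may depend on the depth, but they are uniform in all other variables.

\begin{lemma}\label{u}
Let $w\in\{1,2\}$ and $I(x)=\{w-x,\dots,w-x+b-1\}$. Suppose that $u_0\equiv1$, and that for all $r\ge0$ and $x\in\Z$,
\begin{equation}\label{urec}
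\sum_{y\in I(x)}\frac{u_r(y)}{\mu(y+1)}\le u_{r+1}(x)\le\sum_{y\in I(x)}\frac{u_r(y)}{\mu(y)}.
\end{equation}
Then for every fixed $j\ge0$, and all $x\in\Z$ and $z\ge0$,
\begin{align}
u_{2j}(x)&=b^j\bigl(1+O(\sqrt{\mu(x)/b}\,)\bigr),\label{u1}\\
u_{2j+1}(x)&=b^j\bigl(\mu(x)(1+O(b^{-1/2}))+O(\log b)\bigr),\label{u2}\\
u_{2j+1}(-z)&=O\bigl(b^j\log(2+b/(z+1))\bigr).\label{u3}
\end{align}
\end{lemma}

\begin{proof}
The number of $y\le0$ in $I(x)$ is $\mu(x)$ or $\mu(x)-1$, and for these $y$ both denominators in \eqref{urec} equal $1$. The sum of $1/\mu(y)$ over the positive $y\in I(x)$ is at most $H_b$. If $x=-z\le0$, that sum is also at most $2+\log(1+b/(z+1))$. Hence \eqref{u1} implies \eqref{u2} and \eqref{u3} for the same $j$.

Since \eqref{u1} is trivial for $j=0$, it remains to deduce it for $j+1$. By \eqref{u2}, each positive $y\in I(x)$ contributes
\[
b^j\bigl(1+O(b^{-1/2})+O(\log b/\mu(y))\bigr)
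\]
to either side of \eqref{urec} with $r=2j+1$. These terms add up to $b^j(b-\mu(x)+O(\sqrt b))$. By \eqref{u3}, the terms with $y\le0$ add up to
\[
O\Bigl(b^j\sum_{z=1}^{\mu(x)}\sqrt{b/z}\Bigr)=O\bigl(b^j\sqrt{b\mu(x)}\bigr).
\]
As $\mu(x)\le\sqrt{b\mu(x)}$, the claim follows.
\end{proof}

\begin{theorem}\label{fixed}
In the permutation model, for every fixed $k\ge1$,
\begin{align*}
\E[X_{2k}]&=2k\,b^k\log b+O(b^k),\\
\E[X_{2k+1}]&=(k+1)\,b^{k+1}+O(b^{k+1/2}).
\end{align*}
\end{theorem}

\begin{proof}
The functions $G_r$ satisfy \eqref{urec} with $w=2$. So for $0\le x<b$,
\begin{equation}\label{G}
G_{2j}(x+1)=b^j\bigl(1+O(\sqrt{(x+1)/b}\,)\bigr).
\end{equation}
Next take $w=1$ and $u_r(x)=b^{-1}\sum_{y\in I(x)}F_r(y)$. By \eqref{K},
\begin{equation}\label{Fu}
bu_r(x)/\mu(x+1)\le F_{r+1}(x)\le bu_r(x)/\mu(x),
\end{equation}
so these $u_r$ satisfy \eqref{urec} too.

{\bf(i)} Let $n=2k$, and write $n-1-2j=2l+1$, so that $j+l+1=k$. By \eqref{u1} and \eqref{Fu}, $b^{-l-1}F_{2l+1}(y)$ equals $1+O(b^{-1/2})$ for $y\le0$, and it equals $y^{-1}+O(y^{-2}+(by)^{-1/2})$ for $1\le y\le b$. Therefore
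\[
M_{2l+1}(x)=b^{l+1}\Bigl(\frac{\log(b-x)+O(1)}{(x+1)(x+2)}+\frac{1+O(b^{-1/2})}{x+1}\Bigr).
\]
Each of the two fractions sums over $0\le x<b$ to $\log b+O(1)$. After multiplication by $\sqrt{(x+1)/b}$, both sum to $O(1)$. So by \eqref{G}, each of the $k$ values of $j$ contributes $b^k(2\log b+O(1))$ to \eqref{formula}.

{\bf(ii)} Let $n=2k+1$, and write $n-1-2j=2l$, so that $j+l=k$. By \eqref{u2} and \eqref{Fu}, or trivially if $l=0$, $b^{-l}F_{2l}(y)$ is $O(\log b)$ for $y\le0$, and it equals $1+O(b^{-1/2}+y^{-1}\log b)$ for $1\le y\le b$. Therefore
\[
M_{2l}(x)=b^{l}\Bigl(\frac{b+O(\sqrt b)}{(x+1)(x+2)}+\frac{O(\log b)}{x+1}\Bigr).
\]
By \eqref{G}, each of the $k+1$ values of $j$ contributes $b^k(b+O(\sqrt b))$ to \eqref{formula}.
\end{proof}

\subsection{The branching factor}
Let $\rho_w$ be the spectral radius of $K_w$ as an operator on $\ell^2(\Z)$, and put $R_b=\rho_1$. The matrix $K_w$ is similar to
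\[
L_w(x,y)=\mu(x)^{1/2}K_w(x,y)\mu(y)^{-1/2}.
\]
Let $J_w(x,y)$ be the indicator of $w\le x+y\le w+b-1$.

\subsubsection{How close is $R_b$ to $\sqrt b$?}
The matrix $L_1$ is nearly symmetric, so we can compare $R_b$ with Rayleigh quotients. By a {\em pair} we will mean a pair of integers $(z,u)$ with $z\ge0$ and $0\le u-z\le b-1$. For nonnegative square-summable sequences $(a(z))_{z\ge0}$ and $(c(u))_{u\ge0}$, not both zero, define
\begin{gather*}
Q=\sum_{\rm pairs}\bigl(a(z)^2+c(u)^2\bigr),\qquad D=\sum_{\rm pairs}\bigl(a(z)-c(u)\bigr)^2,\\
T=\sum_{u+v\le b-2}c(u)c(v),\qquad T^-=\sum_{u+v\le b-2}\frac{\min(u,v)+1}{\min(u,v)+2}\,c(u)c(v).
\end{gather*}

\begin{lemma}\label{ray}
With $\eps=b^{-1/2}$, we have
\[
\sup_{a,c}\frac{\eps T^--D}{Q}\le\frac{R_b}{\sqrt b}-1\le\sup_{a,c}\frac{\eps T-D}{Q}.
\]
\end{lemma}

\begin{proof}
By \eqref{K}, $\mu(x)K_1(x,y)=J_1(x,y)$, except that the entries with $x,y\ge1$ carry the extra factor $x/(x+1)$. This factor lies between $\min(x,y)/(\min(x,y)+1)$ and $1$. So $L_1$ lies entrywise between two symmetric nonnegative matrices, and $R_b$ lies between their spectral radii. The larger of these radii is
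\[
\sup_{f\ge0}\ \sum_{x,y}J_1(x,y)f(x)f(y)\Big/\sum_x\mu(x)f(x)^2.
\]
Write $f(-z)=a(z)$ and $f(u+1)=\eps c(u)$. Each $z$ belongs to $b$ pairs and each $u$ belongs to $\mu(u+1)$ pairs, so the denominator is $Q/b$. The numerator is
\[
2\eps\sum_{\rm pairs}a(z)c(u)+\eps^2T=\eps(Q-D+\eps T).
\]
This gives the upper bound. For the smaller matrix, $T$ is replaced by $T^-$.
\end{proof}

\begin{theorem}\label{three}
We have $R_b>\sqrt b$ for every $b\ge2$. As $b\to\infty$,
\[
R_b^2=b+3+O(b^{-1/4}\log b).
\]
\end{theorem}

\begin{proof}
For a pair $(z,u)$, put $\nu=u-z-(b-1)/2$. Over the $b$ pairs that contain a given $z$, the mean of $\nu$ is $0$ and the mean of $\nu^2$ is $(b^2-1)/12$.

{\bf(a) The lower bounds.} For $0<\kappa\le1$, take
\[
a(z)=e^{-\kappa z/b},\qquad c(u)=e^{-\kappa(u-(b-1)/2)/b}.
\]
On each pair, $c(u)=a(z)e^{-\kappa\nu/b}$. Also $\sum_za(z)^2=\frac b{2\kappa}(1+O(\kappa))$. So, with absolute implied constants,
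\begin{gather*}
Q=\frac{b^2}\kappa(1+O(\kappa)),\qquad D=\frac{\kappa(b^2-1)}{24}(1+O(\kappa)),\\
T^-=T_0(1+O(\kappa)).
\end{gather*}
Here $T_0$ is the value of $T^-$ for $c\equiv1$; it is positive and equals $b^2/2+O(b\log b)$. For fixed $b$ and small $\kappa$ we get $\eps T^->D$, whence $R_b>\sqrt b$. For large $b$, the choice $\kappa=6\eps$ gives $(\eps T^--D)/Q=\frac32\eps^2+O(\eps^3)$. Hence $R_b^2\ge b+3-O(b^{-1/2})$.

{\bf(b) The upper bound.} Now $a$ and $c$ are arbitrary. The sum of $\nu$ over the pairs that contain a given $u$ is $-\frac12(u+1)(b-1-u)$ if $u\le b-2$, and it is $0$ otherwise. Consequently,
\[
V:=\frac12\sum_{u=0}^{b-2}(u+1)(b-1-u)c(u)^2=\sum_{\rm pairs}\nu\,\bigl(a(z)^2-c(u)^2\bigr).
\]
Let $\|\cdot\|$ be the $\ell^2$ norm over the pairs, so that $\|a-c\|=\sqrt D$. We have $\|\nu a\|\le b\|a\|/\sqrt{12}$, and
\[
\|a\|\le\tfrac12\|a+c\|+\tfrac12\|a-c\|\le\sqrt{Q/2}+\tfrac12\sqrt D.
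\]
Using the Cauchy--Schwarz inequality, $a+c=2a-(a-c)$, and $|\nu|\le b/2$, we obtain
\[
V\le\sqrt D\,\bigl(2\|\nu a\|+\tfrac b2\sqrt D\bigr)\le b\sqrt{QD/6}+bD.
\]
The weights $\omega_u=6(u+1)(b-1-u)/(b^3-b)$, $0\le u\le b-2$, add up to $1$, and each is at most $2/b$. Put $\bar c=\sum_u\omega_uc(u)$. By convexity, $V\ge(b^3-b)\bar c^{\,2}/12$, and so
\begin{equation}\label{cbar}
\binom b2\bar c^{\,2}\le\frac{6V}{b+1}\le\sqrt{6QD}+6D.
\end{equation}

Next we bound $\Gamma=\sum_{u\le b-2}|c(u)-\bar c|$. Let $D_u$ be the part of $D$ that comes from the pairs containing $u$. If $u,v\le b-2$, then every $z\le\min(u,v)$ forms a pair with both of them. Therefore
\[
(\min(u,v)+1)\bigl(c(u)-c(v)\bigr)^2\le2(D_u+D_v).
\]
With all sums taken over $0\le u,v\le b-2$, it follows that
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma^2&\le\frac4{b^2}\Bigl(\sum|c(u)-c(v)|\Bigr)^2\\
&\le\frac4{b^2}\sum\frac1{\min(u,v)+1}\cdot\sum2(D_u+D_v)\le32H_bD.
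\end{aligned}
\end{equation}
Write $c(u)=\bar c+(c(u)-\bar c)$ in the definition of $T$. For every $\eta>0$ we get
\[
T\le\binom b2\bar c^{\,2}+2(b-1)\bar c\,\Gamma+\Gamma^2\le(1+\eta)\binom b2\bar c^{\,2}+2(1+\eta^{-1})\Gamma^2.
\]
Take $\eta=b^{-1/4}$. By \eqref{cbar} and \eqref{Gam}, there is $\delta=O(b^{-1/4}\log b)$, independent of $a$ and $c$, such that for large $b$
\[
\eps T-D\le(1+\eta)\eps\sqrt{6QD}-(1-\delta)D\le\frac32\cdot\frac{(1+\eta)^2}{1-\delta}\,\eps^2Q.
\]
In the last step we maximized over $D$. Lemma \ref{ray} now gives $R_b^2\le b+3+O(b^{-1/4}\log b)$.
\end{proof}

\subsubsection{The number $R_b$ is the branching factor.}
The strict inequality $R_b>\sqrt b$ provides a spectral gap, by a standard Perron--Frobenius argument.

\begin{lemma}\label{PF}
Fix $b$, and suppose that $\rho=\rho_w>\sqrt b$. Then there are strictly positive $f,g\in\ell^1(\Z)$ with $K_wf=\rho f$, $gK_w=\rho g$ and $\sum_xf(x)g(x)=1$. Moreover, for some $\sigma<\rho$, the matrix $K_w^r(x,y)-\rho^rf(x)g(y)$ has $\ell^2$ operator norm $O(\sigma^r)$.
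\end{lemma}

\begin{proof}
For all but finitely many $(x,y)$ with $J_w(x,y)=1$, one of $x,y$ is $\le0$ and the other is $\ge b$. In both cases $L_w(x,y)=b^{-1/2}$. So
\[
L_w=b^{-1/2}J_w+\Delta,
\]
where $\Delta$ has finitely many nonzero entries. The norm of $b^{-1/2}J_w$ is at most $\sqrt b$, both on $\ell^1$ and on $\ell^2$. By the analytic Fredholm theorem, the spectrum of $K_w$ in $\{|\lambda|>\sqrt b\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

The spectral radius of a nonnegative matrix belongs to its spectrum, so $\rho$ is a pole of $(\lambda-K_w)^{-1}$. This resolvent has nonnegative entries for $\lambda>\rho$, hence so does its leading Laurent coefficient at $\rho$. A nonzero column and a nonzero row of that coefficient are eigenvectors $f,g\ge0$ in $\ell^2$. Since
\[
\mu^{1/2}f=(\rho-b^{-1/2}J_w)^{-1}\Delta\,\mu^{1/2}f,
\]
we have $f\in\ell^1$, and in the same way $g\in\ell^1$.

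The set of positions $(x,y)$ with $K_w(x,y)>0$ is symmetric, and it contains $(x,w-x)$, $(w-x,x+1)$ and $(1,1)$. So $K_w$ is irreducible and aperiodic, and $f,g>0$. Normalize them so that $\sum fg=1$. The stochastic matrix $K_w(x,y)f(y)/(\rho f(x))$ has the stationary distribution $fg$. The convergence theorem for Markov chains then gives
\[
\rho^{-r}K_w^r(x,y)\to f(x)g(y)\quad\text{for all }x,y.
\]
On the other hand, up to an error of norm $O((\sigma/\rho)^r)$ with $\sigma<\rho$, the matrix $\rho^{-r}K_w^r$ is a finite sum of terms $\lambda^rr^j\Pi_{\lambda,j}$ with $|\lambda|=1$. Such a sum converges entrywise only if it is constant in $r$. The last claim follows.
\end{proof}

\begin{theorem}\label{main}
In the permutation model, for every $b\ge2$ there is a constant $C_b\in(0,\infty)$ such that $\E[X_n]\sim C_bR_b^n$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{three}, Lemma \ref{PF} applies to $K_1$. Let $f,g$ be its eigenvectors. Row $x$ of $K_1^r$ vanishes outside $|y|\le|x|+rb$. So for every fixed $x$,
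\begin{equation}\label{Flim}
R_b^{-r}F_r(x)\to f(x)\sum_yg(y)\in(0,\infty).
\end{equation}

We claim that $\rho_2<R_b$. This is clear if $\rho_2\le\sqrt b$. Otherwise $K_2$ has a strictly positive eigenvector $f_2\in\ell^1$ for the eigenvalue $\rho_2$. Now
\[
K_w^2(x,y)=\sum_{d'-d=y-x}K(x,d)\,K(w+d-x,d'),
\]
where $0\le d,d'<b$, and $K$ is nonincreasing in its first argument. Hence $K_2^2\le K_1^2$ entrywise. The inequality is strict at $(x,y)=(1,2)$, because $K(1,1)<K(0,1)$. Therefore
\[
\rho_2^2\langle g,f_2\rangle=\langle g,K_2^2f_2\rangle<\langle g,K_1^2f_2\rangle=R_b^2\langle g,f_2\rangle,
\]
which proves the claim.

A fixed column of $K_2^r$ has $O(r)$ nonzero entries, so $R_b^{-2j}G_{2j}(x+1)$ decays exponentially in $j$. By \eqref{M} and \eqref{Flim}, $R_b^{-r}M_r(x)$ has a finite positive limit for each $0\le x<b$. Divide \eqref{formula} by $R_b^n$. The first term tends to $0$, and the double sum has a finite positive limit by dominated convergence.
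\end{proof}

\subsubsection{Computing $R_2$.}
Let $b=2$. Put $f(x)=2^x$ for $x\le0$, and $f(x)=2^{1-x}$ for $x\ge1$. Then
\[
(K_1f)(x)=\begin{cases}
f(1-x)+f(2-x),&x\le0,\\
f(0)+\frac12f(1),&x=1,\\
\frac12\bigl(f(1-x)+f(2-x)\bigr),&x\ge2,
\end{cases}
\]
and in all three cases this equals $\frac32f(x)$. Taking the inner product with the positive left eigenvector $g$, we get $R_2=3/2$. For comparison, independent scores give the golden ratio $1.618\dots$, and perfect ordering gives $\sqrt2$.

\section{Asymptotics for the independent model}\label{sec4}

The values of the vertices now depend on the whole subtree below them, so we need some control of the law of $W_k$, uniformly in $k$. We get it from the dispersive order in Theorem \ref{logconc}, and from a direct induction in Theorem \ref{heavy}. Both theorems concern
\[
R_b^-=\liminf_{n\to\infty}\E[X_n]^{1/n},\qquad R_b^+=\limsup_{n\to\infty}\E[X_n]^{1/n}.
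\]

\noindent{\bf Notation.\/} Let $\Lambda(t)=\P(\xi>t)$. Put $\tau_0=0$, and for $k\ge1$ define $\tau_k$ by $p_k(\tau_k)=1/b$. The solution is unique in the cases considered below. For $k\ge1$ we have $\P(W_k\le\tau_k)=(1-1/b)^b\ge1/4$, and we put
\begin{gather*}
P_k(s)=p_k(s-\tau_{k-1})=\E\bigl[\Lambda(s+W_{k-1}-\tau_{k-1})\bigr],\\
\psi_k=\min(b,1/P_k),\qquad s_k=\tau_k+\tau_{k-1}.
\end{gather*}
Then
\begin{equation}\label{P}
P_k(s_k)=1/b,\qquad P_k(s)\ge\Lambda(s)/4.
\end{equation}
By \eqref{phi}, the hypothesis of Proposition \ref{iid}(b) holds as soon as
\begin{equation}\label{need}
\psi_k(s)\,\psi_{k-1}(z+s_{k-1}-s)\le h(z)^2\quad\text{for all }k\ge2\text{ and all }s,z.
\end{equation}

\subsection{Log-concave gains}
We write $U\preceq V$ if the quantile function of $V$ minus that of $U$ is nondecreasing. This is the dispersive order. We use two published facts.
\begin{enumerate}
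\item[(i)] A convolution of log-concave densities is log-concave. The distribution function and the tail of a log-concave density are log-concave as well (Pr\'ekopa \cite{Pre}).
\item[(ii)] If $U\preceq V$, and $\xi$ has a log-concave density and is independent of $U$ and $V$, then $\xi+U\preceq\xi+V$ (Lewis and Thompson \cite{LT}; see also \cite[Section 3.B]{SS}).
\end{enumerate}

\begin{lemma}\label{disp}
If $\xi$ has a log-concave density, then every $P_k$ is log-concave, and $P_k\ge P_{k-1}/4$ for $k\ge2$.
\end{lemma}

\begin{proof}
The density of $W_k$ is $b(1-p_k)^{b-1}$ times the density of $Y_k$. So by (i) and induction, $Y_k$ and $W_k$ have log-concave densities for all $k\ge1$. Hence $P_k$ is log-concave.

The order $\preceq$ is preserved under a change of sign, and under taking the maximum of $b$ independent copies, which only reparametrizes the quantile functions. Trivially $W_0\preceq W_1$. So by (ii) and induction, $W_{k-1}\preceq W_k$ for all $k\ge1$.

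Let $q_k$ be the quantile function of $W_k-\tau_k$. Every $q_k$ vanishes at $u_*=(1-1/b)^b$, and so $q_{k-1}\le q_{k-2}$ on $(0,u_*]$. Therefore
\begin{align*}
P_k(s)&=\int_0^1\Lambda(s+q_{k-1}(u))\,du\\
&\ge\int_0^{u_*}\Lambda(s+q_{k-2}(u))\,du\ge u_*P_{k-1}(s),
\end{align*}
since the last integrand is nonincreasing in $u$.
\end{proof}

\begin{theorem}\label{logconc}
If $\xi$ has a log-concave density, then for all $b\ge2$ and $n\ge1$,
\[
b^{\lfloor n/2\rfloor}\le\E[X_n]\le b^{\lfloor n/2\rfloor}+nb^2(8\sqrt b)^{n-1}.
\]
Consequently, $\sqrt b\le R_b^-\le R_b^+\le8\sqrt b$.
\end{theorem}

\begin{proof}
The lower bound is the contribution of $A=-\infty$. For the upper bound we prove \eqref{need} with $h(z)=4\sqrt{b/\Lambda(z)}$. This suffices, because $\Lambda(\xi)$ is uniform on $(0,1)$, so that $\E[h(\xi)]=8\sqrt b$.

Fix $k$ and $z$, and denote the left side of \eqref{need} by $\Pi(s)$. If $z\ge s_k$, then $\Lambda(z)\le4/b$ by \eqref{P}, and so $\Pi(s)\le b^2\le4b/\Lambda(z)$.

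Let $z<s_k$. For $s\le z$ the second factor of $\Pi(s)$ equals $b$, so $\Pi(s)\le\Pi(z)$. For $s\ge s_k$ the first factor equals $b$, so $\Pi(s)\le\Pi(s_k)$. On $[z,s_k]$ we have
\[
1/\Pi(s)=P_k(s)\,P_{k-1}(z+s_{k-1}-s),
\]
so $\log\Pi$ is convex there. Hence it is enough to bound $\Pi$ at the two endpoints. By \eqref{P}, $\Pi(z)=b/P_k(z)\le4b/\Lambda(z)$.

At the other endpoint, $\Pi(s_k)=b/P_{k-1}(z+\delta)$, where $\delta=s_{k-1}-s_k$. If $\delta\le0$, then $P_{k-1}(z+\delta)\ge P_{k-1}(z)$. If $\delta>0$, then log-concavity and Lemma \ref{disp} give
\[
\frac{P_{k-1}(z+\delta)}{P_{k-1}(z)}\ge\frac{P_{k-1}(s_k+\delta)}{P_{k-1}(s_k)}\ge\frac{1/b}{4P_k(s_k)}=\frac14.
\]
In both cases $P_{k-1}(z+\delta)\ge\Lambda(z)/16$ by \eqref{P}. Thus $\Pi(s_k)\le16b/\Lambda(z)$.
\end{proof}

\subsection{Gains with heavier tails}
Let $\xi$ be symmetric, with $\Lambda(t)=\frac12\exp(-t^\theta)$ for $t\ge0$, where $0<\theta<1$. Put $a=(\log b)^{1/\theta}$, so that $\Lambda(xa)=\frac12b^{-x^\theta}$ for $x\ge0$.

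\begin{lemma}\label{tight}
Fix $\eta\in(0,1/10)$. If $b$ is large enough, then for all $k\ge1$ and all $s$,
\begin{equation}\label{tt}
P_k(s)\le\Lambda(s-\eta a)+b^{-2},\qquad |s_k-a|\le\eta a.
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction on $k$ that $\P(W_k<\tau_k-\eta a)\le b^{-2}$, and obtain \eqref{tt} along the way. The case $k=0$ is trivial. Suppose that the bound holds for $k-1$. The first inequality in \eqref{tt} follows at once from the definition of $P_k$. Together with \eqref{P}, it gives
\[
P_k((1+\eta)a)<1/b<P_k((1-\eta)a)
\]
for large $b$, and this implies the second inequality.

Let $U=s_k+W_{k-1}-\tau_{k-1}$, so that $\E[\Lambda(U)]=1/b$. We have $\P(U<(1-2\eta)a)\le b^{-2}$ and $\Lambda(2a)=o(1/b)$. So the event $\{(1-2\eta)a\le U\le2a\}$ contributes at least $1/(2b)$ to $\E[\Lambda(U)]$. On this event, concavity of $t^\theta$ gives
\[
\Lambda(U-\eta a)\ge b^\gamma\Lambda(U),\qquad\gamma:=2^\theta-(2-\eta)^\theta>0.
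\]
Hence $P_k(s_k-\eta a)\ge b^{\gamma-1}/2$, and
\[
\P(W_k\le\tau_k-\eta a)=\bigl(1-P_k(s_k-\eta a)\bigr)^b\le\exp(-b^\gamma/2)\le b^{-2}.
\]
None of the conditions on $b$ depends on $k$.
\end{proof}

\begin{theorem}\label{heavy}
For these gains, both $R_b^-$ and $R_b^+$ are $b^{2^{-\theta}+o(1)}$ as $b\to\infty$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1/10)$, and let $b$ be large.

{\bf(a) The upper bound.} Write $\bar s=\min(\max(s,0),a)$. By \eqref{P}, we have $\psi_k(s)\le8\exp(\bar s^{\,\theta})$. Let $s'=z+s_{k-1}-s$ and $z_+=\max(z,0)$. Then
\[
\bar s+\bar s'\le z_++(1+\eta)a.
\]
Indeed, this follows from \eqref{tt} if $s,s'\ge0$, and otherwise the left side is at most $a$. By concavity and subadditivity of $t^\theta$, inequality \eqref{need} holds with
\[
h(z)=8\,b^{((1+\eta)/2)^\theta}\exp\bigl(2^{-\theta}z_+^\theta\bigr).
\]
Since $2^{-\theta}<1$, the expectation of $\exp(2^{-\theta}\xi_+^\theta)$ is a finite constant. Since $2^{-\theta}>1/2$, Proposition \ref{iid}(b) gives $R_b^+=O\bigl(b^{((1+\eta)/2)^\theta}\bigr)$.

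{\bf(b) The lower bound.} In Proposition \ref{iid}(a), put $\sigma_i=t_i+\tau_{n-i}$, and choose $t_1$ so that $\sigma_1=a/2$. Then $\sigma_i+\sigma_{i+1}=\xi_i+s_{n-i}$ for $1\le i<n$. Let $I=[a/2,(1/2+\eta)a]$.

Given $\sigma_i\in I$, the condition $\sigma_{i+1}\in I$ says that $\xi_i$ lies in a certain interval of length $\eta a$. By \eqref{tt}, this interval is contained in $[-3\eta a,3\eta a]$. The density $\frac\theta2|t|^{\theta-1}\exp(-|t|^\theta)$ decreases in $|t|$. So the conditional probability that $\sigma_{i+1}\in I$ is at least
\[
\tfrac\theta6(3\eta a)^\theta\,b^{-(3\eta)^\theta}\ge b^{-(3\eta)^\theta}.
\]
Moreover, if $\sigma_i\in I$, then \eqref{tt} gives $P_{n-i+1}(\sigma_i)\le b^{-(1/2-\eta)^\theta}$. By \eqref{phi}, this implies $\varphi_{n-i+1}(t_i)\ge\frac12b^{(1/2-\eta)^\theta}$. Restricting the expectation in Proposition \ref{iid}(a) to the event that all $\sigma_i$ lie in $I$, we obtain
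\[
R_b^-\ge\tfrac12\,b^{(1/2-\eta)^\theta-(3\eta)^\theta}.
\]
As $\eta$ is arbitrarily small, the theorem follows.
\end{proof}

\noindent The uniform distribution on an interval is the continuous analogue of the permutation model, yet for it Theorem \ref{logconc} gives the growth rate only up to a constant factor. Does the branching factor exist in this case, and is its square again $b+3+o(1)$?

\begin{thebibliography}{99}

\bibitem{ARS} O. Angel, G. Ray, Y. Spinka, A noisy min-max game on trees, arXiv:2605.11539 (2026).

\bibitem{Bau} G. M. Baudet, On the branching factor of the alpha-beta pruning algorithm, {\em Artificial Intelligence} {\bf 10} (1978), 173--199.

\bibitem{BBS} R. Boige, A. Boumaza, B. Scherrer, AlphaBeta is not as good as you think: a simple class of synthetic games for a better analysis of deterministic game-solving algorithms, arXiv:2506.21996 (2025).

\bibitem{Dar} N. M. Darwish, A quantitative analysis of the alpha-beta pruning algorithm, {\em Artificial Intelligence} {\bf 21} (1983), 405--433.

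\bibitem{DK} L. Devroye, O. Kamoun, Random minimax game trees, in: {\em Random Discrete Structures}, IMA Vol. Math. Appl. {\bf 76}, Springer, 1996, 55--80.

\bibitem{FGG} S. H. Fuller, J. G. Gaschnig, J. J. Gillogly, {\em An analysis of the alpha-beta pruning algorithm}, Department of Computer Science Report, Carnegie-Mellon University, 1973.

\bibitem{KM} D. E. Knuth, R. W. Moore, An analysis of alpha-beta pruning, {\em Artificial Intelligence} {\bf 6} (1975), 293--326.

\bibitem{LT} T. Lewis, J. W. Thompson, Dispersive distributions, and the connection between dispersivity and strong unimodality, {\em J. Appl. Probab.} {\bf 18} (1981), 76--90.

\bibitem{Nau} D. S. Nau, An investigation of the causes of pathology in games, {\em Artificial Intelligence} {\bf 19} (1982), 257--278.

\bibitem{New} M. M. Newborn, The efficiency of the alpha-beta search on trees with branch-dependent terminal node scores, {\em Artificial Intelligence} {\bf 8} (1977), 137--153.

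\bibitem{Pea} J. Pearl, The solution for the branching factor of the alpha-beta pruning algorithm and its optimality, {\em Comm. ACM} {\bf 25} (1982), 559--564.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, {\em Acta Sci. Math. (Szeged)} {\bf 34} (1973), 335--343.

\bibitem{SS} M. Shaked, J. G. Shanthikumar, {\em Stochastic Orders}, Springer, 2007.

\bibitem{Tar} M. Tarsi, Optimal search on some game trees, {\em J. ACM} {\bf 30} (1983), 389--396.

\end{thebibliography}

\end{document}
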